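\documentclass[11pt]{imsart}
\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}

\startlocaldefs
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\X{\mathbb X}
\def\x{\mathbf x}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\lopt{\lambda^{\rm (opt)}}
\def\pen{{\rm pen}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\endlocaldefs

\begin{document}
\begin{frontmatter}
\title{On the universal consistency of extreme event predictors}
\author{Claude}
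\date{Autonomous unpublished manuscript}
\runtitle{Universal consistency for extreme events}

\begin{abstract}
By Stone's theorem, a single rule learns to predict a fixed event from covariates optimally, whatever the underlying law. We determine when this remains possible for {\em extreme} events, whose probability $1-p_n$ vanishes with the sample size $n$, and for which predictors are judged by their precision. This addresses an open problem of Bobbia and Stoev. The answer is a single combinatorial condition, the absence of a {\em tail tree}, and it does not involve regular variation. A regression model admits a rank-based rule that attains the optimal precision among all measurable predictors, for every law of the covariates, if and only if it has no tail tree. Consistency along one sequence $p_n\to1$, however slow, then implies consistency whenever $n(1-p_n)\to\infty$. For a class of predictors and completely arbitrary laws we obtain a dichotomy. Either one rule matches every member of the class at the rate $\{n(1-p_n)\}^{-1/2}$, which cannot be improved in general, or every calibrated rule has vanishing precision at levels where some member is asymptotically perfect. In particular, no rule attains the optimal precision for all regularly varying laws. On the other hand, one rule does so for all elementary structural equations with arbitrary noise and arbitrary covariates.
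\end{abstract}

\begin{keyword}[class=MSC]
\kwd[Primary ]{62G32}
\kwd{62G20}
\kwd[; secondary ]{68Q32}
\end{keyword}
\begin{keyword}
\kwd{optimal prediction}
\kwd{universal consistency}
\kwd{tail dependence}
\kwd{imbalanced classification}
\kwd{infinite games}
\end{keyword}
\end{frontmatter}

\section{Introduction}

A forecaster of floods or solar flares observes covariates $X$ and must decide whether to announce that a response $Y$ will exceed its $p$-quantile, where $p$ is close to one. If alarms are to be as frequent as events, the natural measure of success is the {\em precision}, the fraction of alarms that are followed by an event. As $p\uparrow1$, the precision of a score $g(X)$ becomes the tail-dependence coefficient of $Y$ and $g(X)$. The best value over all measurable predictors is the {\em optimal extremal precision} of \cite{VSC}. Can it be attained from data?

For fixed $p$, the theorem of Stone \cite{Stone} gives a positive answer for every law of $(Y,X)$. For $p\uparrow1$, most of the theory rests on regular variation, which reduces learning to the angular part of large observations; see \cite{JCS,LDS} and the surveys \cite{CS,EGS}. In this framework, Bobbia and Stoev \cite{BS} found the best homogeneous predictor and estimated it consistently under additional regularity conditions. They also showed that homogeneous predictors can be far from optimal, even for regularly varying laws. They left open both how universal consistency should be formulated for extremes and whether it can be achieved \cite[Section 6]{BS}.

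We give a formulation and solve the resulting problem. As is customary in extreme value statistics, we let $p=p_n\to1$ together with the sample size. There are then two things to ask for. Given a model for the conditional law of $Y$, one can seek the optimal precision {\em for every law of $X$}. Given a class of scores, one can seek the precision of each score {\em for every law of $(Y,X)$}. Both questions turn out to be decided by the same object, which we call a tail tree. Informally, a tail tree is a way for the model to hide arbitrarily much new information at ever higher levels.

Our first main result, Theorem \ref{thm:model}, shows that a model admits a consistent rank-based rule if and only if it has no tail tree. The speed of $p_n$ is immaterial: either all sequences with $n(1-p_n)\to\infty$ are feasible, or none is. For continuous models with unbounded responses, the condition says that at each margin the model is a countable union of pieces whose tails have finite dimension in the sense of Vapnik and Chervonenkis (VC); see Proposition \ref{p:criteria}. Our second main result, Theorem \ref{thm:class}, is the corresponding dichotomy for classes of scores, with the rate $\{n(1-p_n)\}^{-1/2}$ on one side and complete failure on the other. Apart from measurability, neither theorem makes any assumption on the model or the class.

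The condition is easy to check in examples. It shows that Stone's theorem has no unrestricted counterpart for extremes, even among regularly varying laws with a density (Corollary \ref{c:stone}). It also shows that one rule attains the optimal precision for all equations $Y=G(X,\varepsilon)$ with an unknown elementary function $G$ and arbitrary unknown laws of $X$ and $\varepsilon$. This includes the example in \cite{BS} on which homogeneous predictors fail. For an unknown smooth norm $g$, the model $Y=g(X)\varepsilon$ with continuous noise is learnable, whereas $Y=g(X)+\varepsilon$ is not.

Our methods owe much to the theory of universal learning rates of Bousquet, Hanneke, Moran, van Handel and Yehudayoff \cite{BHMHY}. Trees of shattered tuples, and the use of infinite games to produce forbidden patterns, come from there; see also \cite{AHKKV,HM,HX}. That theory concerns a fixed event, for which consistency is always possible and the trees govern only the rate. Our trees have two further requirements: the functions must be small at all earlier points, and each {\em infinite} branch must be realized by one parameter. We handle the latter by the unfolding method of descriptive set theory \cite[Section 21]{Kechris}. Countable unions of VC classes appear in the theory of nonuniform learning \cite{BI}, and our lower bounds descend from the construction in \cite{Devroye}.

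A second difficulty is that the number of observed events may grow arbitrarily slowly. Bounds for imbalanced classification such as those in \cite{APS} involve $\log(1/(1-p))$ and do not cover this case. A related logarithm was recently removed for the ordinary misclassification risk in \cite{MQZ}. We avoid it by pooling the test point with a calibration sample, as in conformal prediction \cite{VGS,MLMR}, and by using the averaging and martingale argument of \cite{ACSZ}.

Section \ref{sec:prelim} formulates the two problems. Section \ref{sec:main} states the main results and proves their negative parts, while Section \ref{sec:inference} constructs the rules. Examples follow in Section \ref{sec:examples}. Three technical proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Calibration and precision}

Throughout, $Y$ is real and $X$ takes values in a Polish space $\X$, for instance $\R^d$. For $p\in(0,1)$, write
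$$
u:=1-p,\qquad y_p:=F_Y^\leftarrow(p),\qquad \eta_p(x):=\P[Y>y_p\,|\,X=x].
$$
As in \cite{BS}, we consider {\em attainable} levels $p\in F_Y(\R)$, so that $\P[Y>y_p]=u$. If $F_Y$ is continuous, all levels are attainable.

A {\em predictor} is a measurable function $\phi:\X\to[0,1]$. As in the Neyman--Pearson lemma, $\phi(x)$ is the probability of raising an alarm when $X=x$. Its relative alarm rate and its hit rate are
$$
a_p(\phi):=\frac{\E[\phi(X)]}{u},\qquad r_p(\phi):=\frac{\E[\phi(X)\eta_p(X)]}{u}.
$$
The predictor is calibrated if $a_p(\phi)=1$, and then $r_p(\phi)$ is its precision. Our two benchmarks are
$$
\lopt_p:=\sup\{r_p(\phi):a_p(\phi)\le1\}\quad\mbox{and}\quad
\lambda_p(g):=r_p\big(1_{\{g>F_{g(X)}^\leftarrow(p)\}}\big),
$$
where $g:\X\to\R$ is a score. If $X$ has no atoms, $\limsup_{p\uparrow1}\lopt_p$ is the optimal extremal precision of \cite{VSC,BS}. If $Y$ and $g(X)$ have no atoms, $\lim_{p\uparrow1}\lambda_p(g)$ is their tail-dependence coefficient. We do not assume that any such limit exists. The loss of $\phi$ relative to a benchmark $\lambda$ is
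$$
L_p(\phi,\lambda):=|a_p(\phi)-1|+(\lambda-r_p(\phi))_+ .
$$
It is small when $\phi$ is nearly calibrated and its precision is at least close to $\lambda$. We put $L_p:=0$ at levels that are not attainable.

A {\em rule} produces a predictor $\wh\phi_{n,p}$ from $n$ independent copies of $(Y,X)$, possibly with the help of independent randomization. We require $\wh\phi_{n,p}(x)$ to be universally measurable in the data, the randomization and $x$. The quantities $a_p$, $r_p$ and $L_p$ of $\wh\phi_{n,p}$ are computed conditionally on $\wh\phi_{n,p}$. The rule is {\em rank-based} if it uses the responses only through their ranks; it may use the covariates in any way. A sequence $p_n\to1$ is {\em intermediate} if $n(1-p_n)\to\infty$. We abbreviate $u_n:=1-p_n$ and $\wh\phi_n:=\wh\phi_{n,p_n}$. The letter $C$ denotes absolute constants.

\subsection{Models, classes and problem formulation}

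\begin{definition}
(i) A {\em model} is a family ${\cal M}=\{K_\theta:\theta\in\Theta\}$ of probability kernels from $\X$ to $\R$, where $\Theta$ is a standard Borel space and
$$
f_{\theta,t}(x):=K_\theta(x,(t,\infty))
$$
is Borel in $(\theta,t,x)$. The laws of the model are $Q(dx)K_\theta(x,dy)$, where $\theta\in\Theta$ and $Q$ is an arbitrary probability measure on $\X$.

(ii) A law of $(Y,X)$ is in the {\em domain of attraction} of ${\cal M}$ if for every $\epsilon>0$ there is a $\theta$ such that
$$
\inf_{t\in\R}\E|\eta_p(X)-f_{\theta,t}(X)|<\epsilon(1-p)
$$
for all attainable $p$ close enough to one.

(iii) A {\em class} is a family ${\cal G}=\{g_\theta:\theta\in\Theta\}$ of scores with $g_\theta(x)$ Borel in $(\theta,x)$. We associate with it the noiseless model $Y=g_\theta(X)$, for which $f_{\theta,t}=1_{\{g_\theta>t\}}$.
\end{definition}

The parameter can be infinite-dimensional, for example a continuous function or a probability measure. The domain of attraction contains all laws of the model.

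\begin{problem}\label{pb:model}
For which models is there a rank-based rule with $L_{p_n}(\wh\phi_n,\lopt_{p_n})\to0$ in probability under every law of the model?
\end{problem}

\begin{problem}\label{pb:class}
For which classes is there a rule with $L_{p_n}(\wh\phi_n,\lambda_{p_n}(g))\to0$ in probability for every $g\in{\cal G}$ and every law of $(Y,X)$?
\end{problem}

Ranks are natural in Problem \ref{pb:model}, since the event and the loss are invariant under strictly increasing transformations of $Y$. They also prevent a rule from reading $\theta$ off the digits of a response. No such restriction is needed in Problem \ref{pb:class}.

\section{A characterization of universal extremal consistency}\label{sec:main}

\subsection{Tail trees and the main results}

Let $0<\alpha<\beta\le1$. We say that $f:\X\to[0,1]$ {\em displays} the pattern $e\in\{0,1\}^j$ on $\x\in\X^j$ if $f(x_i)\ge\beta$ when $e_i=1$ and $f(x_i)\le\alpha$ when $e_i=0$.

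\begin{definition}\label{d:tree}
A {\em branch} is a sequence of patterns $e^{j}\in\{0,1\}^j$, $j\ge1$. An {\em $(\alpha,\beta)$-tail tree} of a model is a collection of tuples
$$
\x^j=\x^j(e^1,\dots,e^{j-1})\in\X^j,\qquad j\ge1,
$$
such that for every branch there are one $\theta\in\Theta$ and thresholds $t_1,t_2,\dots$ satisfying, for all $j$:

(T1) $f_{\theta,t_j}$ displays $e^j$ on $\x^j$;

(T2) $f_{\theta,t_j}\le1/j$ at all entries of $\x^1,\dots,\x^{j-1}$.

\noindent
The model {\em has a tail tree} if it has one for some $(\alpha,\beta)$. A class has a tail tree if its noiseless model does.
\end{definition}

By (T1), the set of dangerous points in the $j$th tuple is arbitrary. By (T2), the danger concerns a level that is rarely reached from the earlier points. For a class, the values of $\alpha$ and $\beta$ play no role.

\begin{theorem}[Models]\label{thm:model}
For every model ${\cal M}$, the following are equivalent.

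(i) ${\cal M}$ has no tail tree.

(ii) There is a rank-based rule such that $\E L_{p_n}(\wh\phi_n,\lopt_{p_n})\to0$ for every intermediate sequence and every law in the domain of attraction of ${\cal M}$.

(iii) For some sequence $p_n\to1$, there is a rank-based rule such that $L_{p_n}(\wh\phi_n,\lopt_{p_n})\to0$ in probability for every law of ${\cal M}$.
\end{theorem}

\begin{theorem}[Classes]\label{thm:class}
Let ${\cal G}$ be a class.

(i) If ${\cal G}$ has no tail tree, there is a rank-based rule such that, for every law of $(Y,X)$, every $g\in{\cal G}$ and every intermediate sequence,
$$
L_{p_n}(\wh\phi_n,\lambda_{p_n}(g))=O_\P\big(\{n(1-p_n)\}^{-1/2}\big).
$$

(ii) If ${\cal G}$ has a tail tree, then for every rule and every sequence $p_n\to1$ there are a law of $(Y,X)$ and a $g\in{\cal G}$ such that, along a subsequence,
$$
\lambda_{p_n}(g)\to1\qquad\mbox{and}\qquad
\frac{r_{p_n}(\wh\phi_n)}{1+a_{p_n}(\wh\phi_n)}\stackrel{\P}{\longrightarrow}0 .
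$$
Here $Y$ has a density and $\P[Y>y]=1/y$ for all large $y$.
\end{theorem}

The implication (ii)$\Rightarrow$(iii) of Theorem \ref{thm:model} is trivial. We prove the negative statements next, and the positive ones in Section \ref{sec:positive}.

\subsection{Tail trees preclude consistency}\label{sec:negative}

Fix an $(\alpha,\beta)$-tail tree and a sequence $p_n\to1$. Choose integers $n_\ell\ge\ell$, $\ell\ge2$, increasing so fast that $v_\ell:=1-p_{n_\ell}$ and $\bar w_\ell:=2\ell v_\ell/\beta$ satisfy
\begin{equation}\label{e:sparse}
\sum_{i\ge2}\bar w_i\le1\qquad\mbox{and}\qquad\sum_{i>\ell}\bar w_i\le\frac{v_\ell}{2\ell n_\ell},\quad \ell\ge2 .
\end{equation}
Write $\av{\phi}{S}$ for the average of $\phi$ over a finite set $S$. The next lemma, proved in Section \ref{sec:proof-branch}, finds a branch about which a given rule learns nothing.

\begin{lemma}\label{l:branch}
Let $b_\ell\ge2$ be integers. Consider a possibly randomized rule that receives the covariates and, in place of each response, a label in $\{0,\dots,n\}$. There are a $\theta\in\Theta$, disjoint finite sets $S_1,S_2,\dots$ and, for $\ell\ge2$, subsets $S_\ell^+\subset S_\ell$ and functions $f_\ell=f_{\theta,s_\ell}$ with the following properties.

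(i) $|S_\ell^+|=|S_\ell|/b_\ell$, with $f_\ell\ge\beta$ on $S_\ell^+$ and $f_\ell\le\alpha$ on $S_\ell\setminus S_\ell^+$.

(ii) $f_\ell\le v_\ell/(2\ell)$ on $S_1\cup\dots\cup S_{\ell-1}$.

(iii) Let $X$ be uniform on $S_i$ with probability $w_i$, where $\sum_iw_i=1$ and $w_i\le\bar w_i$ for $i\ge2$. However the labels are generated, with probability at least $1-2/\ell$ the predictor $\phi=\wh\phi_{n_\ell}$ satisfies
\begin{equation}\label{e:blind}
\big|\av{\phi}{S_\ell^+}-\av{\phi}{S_\ell}\big|\le1/\ell .
\end{equation}
\end{lemma}

In the two proofs below, $a$, $r$ and $\lopt$ refer to the level $p_{n_\ell}$.

\begin{proof}[Proof of Theorem \ref{thm:model}, (iii)$\Rightarrow$(i)]
Suppose that there is a tail tree, and let a rank-based rule be given. Apply Lemma \ref{l:branch} with $b_\ell=2$ and the ranks as labels. Put $m_{\ell i}:=\av{f_\ell}{S_i}$, so that $\beta/2\le m_{\ell\ell}\le(1+\alpha)/2$.

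We first choose the law of $X$. For $(w_\ell)_{\ell\ge2}$ in the compact convex set $\prod_{\ell\ge2}[0,2v_\ell/\beta]$, put $w_1:=1-\sum_{\ell\ge2}w_\ell\ge0$. By \eqref{e:sparse} and part (ii) of the lemma,
\begin{equation}\label{e:off}
0\le\sum_{i\ne\ell}w_im_{\ell i}\le v_\ell/\ell .
\end{equation}
Hence $w\mapsto\big((v_\ell-\sum_{i\ne\ell}w_im_{\ell i})/m_{\ell\ell}\big)_{\ell\ge2}$ maps this set continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point. Let $X$ have these weights and let $Y$ follow $K_\theta$. Then $\P[Y>s_\ell]=v_\ell$, so $p_{n_\ell}$ is attainable and $\eta_{p_{n_\ell}}=f_\ell$. Moreover $W_\ell:=w_\ell/v_\ell$ satisfies
$$
\frac{2(1-1/\ell)}{1+\alpha}\le W_\ell\le\frac2\beta ,
$$
and in particular $W_\ell\ge1$ for large $\ell$.

It suffices to show that the losses of predictors satisfying \eqref{e:blind} are bounded away from zero for large $\ell$. Otherwise there are such predictors $\phi_\ell$ along a subsequence, with loss tending to zero and $\av{\phi_\ell}{S_\ell}\to\rho$. By \eqref{e:blind}, the averages over both halves of $S_\ell$ tend to $\rho$. Since $a(\phi_\ell)\ge W_\ell\av{\phi_\ell}{S_\ell}$, we have $\rho\le(1+\alpha)/2<1$. The predictor $1_{S_\ell}/W_\ell$ shows that $\lopt\ge\beta/2$, while \eqref{e:off} gives $r(\phi_\ell)\le W_\ell\av{\phi_\ell}{S_\ell}+1/\ell$. Thus $\rho>0$.

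Fix $0<\epsilon<\min(\rho,1-\rho)$. For large $\ell$ we can increase $\phi_\ell$ on $S_\ell^+$ and decrease it on $S_\ell\setminus S_\ell^+$, so that each average changes by $\epsilon$. The alarm rate is unchanged, and the hit rate grows by at least $W_\ell\,\epsilon(\beta-\alpha)/2$. After division by $\max(1,a(\phi_\ell))\to1$, we obtain a predictor with $a\le1$ and $r\ge\lopt+\epsilon(\beta-\alpha)/2-o(1)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(ii)]
Take $\beta=1$ and put $\mu_\ell:=(1-1/\ell)v_\ell$. We turn the given rule into one that works with labels. It draws an independent standard Pareto variable $\xi$ for each observation, and converts a label $\ell\ge2$ into the response $\xi/\mu_\ell$ and any other label into $1/\xi$. Apply Lemma \ref{l:branch} to this rule with $b_\ell=\ell$, and put $g:=g_\theta$.

Let $w_\ell:=(\ell-1)v_\ell$ for $\ell\ge2$, so that $\P[X\in S_\ell^+]=\mu_\ell$. With $\xi$ independent of $X$, define
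$$
Y:=\begin{cases}\xi/\mu_\ell,&\mbox{if $X\in S_\ell^+$ and $\xi\le\mu_\ell/\mu_{\ell+1}$ for some $\ell\ge2$},\\ 1/\xi,&\mbox{otherwise.}\end{cases}
$$
For $1/\mu_\ell\le y\le1/\mu_{\ell+1}$ we get
$$
\P[Y>y]=(1/y-\mu_{\ell+1})+\sum_{i>\ell}(\mu_i-\mu_{i+1})=1/y .
$$
The target event at level $p_{n_\ell}$ has probability $v_\ell\ge\mu_\ell$, so it contains $\{Y>1/\mu_\ell\}$. Its intersection with $\{X\in S_\ell^+\}$ therefore has probability at least $\mu_\ell-\mu_{\ell+1}\ge(1-2/\ell)v_\ell$.

By the lemma, $\P[g(X)>s_\ell]\le\mu_\ell+\sum_{i>\ell}w_i\le v_\ell$. Hence the alarm set of $g$ contains $\{g>s_\ell\}\supset S_\ell^+$, and $\lambda_{p_{n_\ell}}(g)\ge1-2/\ell$.

The original rule and the rule with labels can be coupled so that they agree unless the sample meets $\bigcup_{i>\ell}S_i$. By \eqref{e:sparse} and \eqref{e:blind}, with probability tending to one the predictor $\phi=\wh\phi_{n_\ell}$ satisfies
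$$
r(\phi)\le\av{\phi}{S_\ell^+}+\frac2\ell\le\av{\phi}{S_\ell}+\frac3\ell\le\frac{a(\phi)}{\ell-1}+\frac3\ell .
$$
This proves the claim.
\end{proof}

\begin{corollary}\label{c:stone}
Let $\X=\R^2$. For every rule and every $p_n\to1$, there is a jointly regularly varying vector $(Y,X)$ with a Lebesgue density such that, along a subsequence, $\lopt_{p_n}\to1$ while $r_{p_n}(\wh\phi_n)/(1+a_{p_n}(\wh\phi_n))\to0$ in probability.
\end{corollary}

\begin{proof}
The class of all functions on $\N$ has a tail tree. Take fixed disjoint tuples $\x^j$, let $g(x^j_i)=je^j_i$, and put $t_j=j-1/2$. Given a covariate $I\in\N$, define $X:=(\xi',2^{-I}(1+V))$, with an independent standard Pareto variable $\xi'$ and an independent $V$ uniform on $(0,1)$. A rule for $X$ yields a randomized rule for $I$ with the same $a_p$ and $r_p$: simulate $(\xi',V)$ for the sample and average over them for the test point. Apply Theorem \ref{thm:class}(ii) to it. Since $I$ is a function of $X$, we have $\lopt_{p_n}\to1$ along the subsequence. The vector $(Y,X)$ has a density. It is regularly varying, because $Y$ and $X_1$ are independent with the same Pareto tail and $X_2$ is bounded.
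\end{proof}

\subsection{The structure of models without tail trees}

The next lemma is the key to the positive results. It produces countably many candidate descriptions of the tail, none of which depends on $\theta$, and at least one of which is correct. Its proof is in Section \ref{sec:proof-game}.

\begin{lemma}[Forbidden patterns]\label{l:game}
Suppose that there is no $(\alpha,\beta)$-tail tree. Then there is a countable set of {\em codes} $\pi$, each with integers $N=N(\pi)$ and $D=D(\pi)$ and a universally measurable map $\tau_\pi:\X^N\times\X^D\to\{0,1\}^D$, such that the following holds. For $\theta\in\Theta$ and a sequence $z=(z_1,z_2,\dots)$ in $\X$, let $Z_\pi$ be the set of $\x\in\X^D$ for which there is a $t$ such that
$$
\max_{i\le N}f_{\theta,t}(z_i)\le1/D\quad\mbox{and}\quad f_{\theta,t}\mbox{ displays }\tau_\pi(z_1,\dots,z_N;\x)\mbox{ on }\x .
$$

(i) For all $\theta$ and $z$, some $Z_\pi$ contains no tuple of terms of $z$.

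(ii) If $\theta$ is fixed and the $z_i$ are independent with law $Q$, then almost surely $Q^{\otimes D}(Z_\pi)=0$ for some $\pi$.
\end{lemma}

We call a code as in (ii) {\em valid}. The lemma also gives a more familiar form to our condition. Say that a family of functions has {\em finite $(\alpha,\beta)$-dimension} if, for some $D$, there is no $D$-tuple on which it displays all $2^D$ patterns. For indicator functions, this means finite VC dimension.

\begin{proposition}\label{p:criteria}
(i) Suppose that for all $\alpha<\beta$ the set $\Theta$ is a countable union of sets $\Theta_m$ such that each $\{f_{\theta,t}:\theta\in\Theta_m,\ t\in\R\}$ has finite $(\alpha,\beta)$-dimension. Then there is no tail tree.

(ii) Suppose that every $f_{\theta,t}$ is continuous and strictly positive. Then there is no tail tree if and only if, for all $\alpha<\beta$, there are sets $\Theta_m$ covering $\Theta$ and numbers $T_m$ such that each $\{f_{\theta,t}:\theta\in\Theta_m,\ t\ge T_m\}$ has finite $(\alpha,\beta)$-dimension.
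\end{proposition}

\begin{proof}
{\em Part (i):} Suppose that there is a tree, and select $\theta$ and $(t_j)$ for every branch. The branches form a compact metric space. By Baire's theorem, for some $m$ the branches with $\theta\in\Theta_m$ are dense in a cylinder. Every finite extension of the initial patterns defining this cylinder then continues to such a branch. Hence the functions with $\theta\in\Theta_m$ display all patterns on arbitrarily long tuples, a contradiction.

{\em Part (ii):} By (T2) and positivity, $t_j\to\infty$ on every branch. Sufficiency follows by applying the same argument to the sets of branches with $\theta\in\Theta_m$ and $t_j\ge T_m$ for all $j\ge i$, where $m,i\in\N$.

For necessity, take $\alpha<\alpha'<\beta'<\beta$ and a dense sequence $z$. For each $\theta$, Lemma \ref{l:game}(i) with $(\alpha',\beta')$ gives a code $\pi$. Choose $T\in\N$ with $\max_{i\le N}f_{\theta,T}(z_i)\le1/D$, and group the parameters by $(\pi,T)$. Suppose that the functions of one group with $t\ge T$ display all patterns on a $D$-tuple, with respect to $(\alpha,\beta)$. By continuity, they do so with respect to $(\alpha',\beta')$ on a nearby tuple of terms of $z$. One of these patterns is forbidden by $\tau_\pi$, a contradiction.
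\end{proof}

\section{Statistical inference}\label{sec:inference}

\subsection{An oracle inequality at all levels}

Forbidden patterns constrain a function only on finite samples, so we work with the following objects. A {\em scheme} ${\cal H}$ assigns to each finite $S\subset\X$ a possibly empty set ${\cal H}(S)$ of functions from $S$ to a fixed finite subset of $[0,1]$. Whether a given vector of values defines a member of ${\cal H}(\{x_1,\dots,x_M\})$ must be a universally measurable property of $(x_1,\dots,x_M)$. The scheme has {\em complexity} $(\kappa,V)$, where $0\le\kappa\le1$, if
\begin{equation}\label{e:complexity}
\E\max_{h\in{\cal H}(S)}\Big|\sum_{i=1}^M\sigma_ih(x_i)\Big|\le\kappa M+\sqrt{VM}
\end{equation}
for all $S$, $M$ and $x_1,\dots,x_M\in S$. Here the $\sigma_i$ are independent uniform signs, and an empty maximum is zero.

Let ${\cal H}_1,{\cal H}_2,\dots$ have complexities $(\kappa_j,V_j)$, and put $c_j:=\sqrt{V_j}+2\sqrt{\log j}$. Take two independent samples $(Y_i,X_i)$ and $(Y_i',X_i')$, each of size $2m$. For $m<\ell\le2m$, put $k:=\ell u$ and proceed as follows.

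\begin{enumerate}
\item Let $S:=\{X_1,\dots,X_\ell,X_1',\dots,X_\ell'\}$. Let $\wh B_i$ indicate that $Y_i$ is one of the $\lceil k\rceil$ largest among $Y_1,\dots,Y_\ell$, with ties broken by index.

\item Over the finitely many pairs $(j,h)$ with $c_j\le\sqrt k$ and $h\in{\cal H}_j(S)$, maximize
\begin{equation}\label{e:criterion}
\sum_{i\le\ell}h(X_i)\wh B_i-\Big(\sum_{i\le\ell}h(X_i')-k\Big)_+-\pen(j),
\end{equation}
where $\pen(j):=2\kappa_jk+2c_j\sqrt k$. Break ties lexicographically, using a fixed Borel ordering of $\X$. Call the resulting function $\wh h$, and put $\wh h:=0$ if there is no pair.

\item Let $A:=\sum_{i\le\ell}\wh h(X_i')$. Put $\wt h:=k\wh h/A$ if $A\ge k$, and $\wt h:=\wh h+\frac{k-A}{\ell-A}(1-\wh h)$ otherwise. Then $0\le\wt h\le1$ and $\sum_{i\le\ell}\wt h(X_i')=k$.

\item Let $\phi_\ell(x)$ be the value $\wt h(x)$ obtained when $X_\ell'$ is replaced by $x$ in these steps.
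\end{enumerate}
The final predictor is $\wh\phi:=m^{-1}\sum_{\ell=m+1}^{2m}\phi_\ell$. It is rank-based. The point of the construction is that $\wt h$ is symmetric in $X_1',\dots,X_\ell'$, so the test point is charged to the alarm budget like any other point.

\begin{proposition}\label{p:oracle}
For every law and every attainable $p$, we have $\E|a_p(\wh\phi)-1|\le2/\sqrt{mu}$. Let $\psi$ be a predictor with $a_p(\psi)\le1$. Suppose that $\psi|_S\in{\cal H}_j(S)$ almost surely whenever $S$ is a finite sample from the law of $X$. Then
\begin{equation}\label{e:oracle}
\E L_p(\wh\phi,r_p(\psi))\le2\kappa_j+\frac{2c_j+20}{\sqrt{mu}} .
\end{equation}
\end{proposition}

The proof is in Section \ref{sec:proof-oracle}. Note that the level enters only through $mu$. We shall verify \eqref{e:complexity} with two known results.

(F1) For a family of indicators of VC dimension less than $D$, the left side of \eqref{e:complexity} is at most $C\sqrt{DM}$ \cite[Theorem 2.6.4 and Corollary 2.2.8]{VW}.

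(F2) Let ${\cal F}$ be a family of $[0,1]$-valued functions. Let ${\rm fat}_\gamma({\cal F})$ be the largest number of points $x_i$ for which there are heights $y_i$ such that each choice among $f(x_i)\ge y_i+\gamma$ and $f(x_i)\le y_i-\gamma$ is realized by some $f\in{\cal F}$. Then, for $0<\delta<1$ and any probability measure, ${\cal F}$ is covered by $(2/\delta)^{C\,{\rm fat}_{\delta/C}({\cal F})}$ balls of radius $\delta$ in $L^2$ \cite[Theorem 1]{MV}.

\subsection{Universal consistency in the absence of tail trees}\label{sec:positive}

Put $m:=\lfloor n/5\rfloor$. We use the covariates $z_1,\dots,z_m$ of $m$ observations to define a list of schemes, and apply the preceding construction to $4m$ other observations. For the analysis, regard $z_1,\dots,z_m$ as the beginning of an infinite independent sample $z$ from the law $Q$ of $X$. We apply Proposition \ref{p:oracle} conditionally on $z$, and omit $z$ from the notation $\tau_\pi$. A scheme that involves a code with $N(\pi)>m$ is declared empty. Only attainable levels need to be considered.

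\begin{proof}[Proof of Theorem \ref{thm:class}(i)]
Enumerate the codes of Lemma \ref{l:game} as $\pi_1,\pi_2,\dots$. Let ${\cal H}_j(S)$ consist of all $h:S\to\{0,1\}$ that do not display $\tau_{\pi_j}(\x)$ on any tuple $\x$ of $D(\pi_j)$ distinct points of $S$. Its VC dimension is less than $D(\pi_j)$, so by (F1) it has complexity $(0,CD(\pi_j))$.

Let $g=g_\theta$, and let $J$ be the index of the first valid code. It is almost surely finite and does not depend on $n$. The predictor $\psi_n:=1_{\{g>F_{g(X)}^\leftarrow(p_n)\}}$ is of the form $f_{\theta,t}$, and $\E\psi_n(X)\le u_n\to0$. Hence the event
$$
\Omega_n:=\{N(\pi_J)\le m,\ \ \psi_n(z_i)=0\mbox{ for all }i\le N(\pi_J)\}
$$
has probability tending to one. On $\Omega_n$, validity means that the restriction of $\psi_n$ to a fresh sample lies in ${\cal H}_J$ almost surely. By \eqref{e:oracle}, the conditional expected loss on $\Omega_n$ is at most $(2c_J+20)/\sqrt{mu_n}$. Markov's inequality completes the proof.
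\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}, (i)$\Rightarrow$(ii)]
{\em Step 1: The schemes.} Let $s\ge2$ be an integer and $q:=s^2$. For $1\le i<q$, let $\pi_i$ be a code for the pair $(i/q,(i+1)/q)$. Let ${\cal F}(S)$ consist of the functions $F:S\to\{0,\dots,q\}$ for which there are no $i$ and no tuple $\x$ of distinct points of $S$ with $F>i$ at the ones of $\tau_{\pi_i}(\x)$ and $F<i$ at its zeros. Put
$$
{\cal H}(S):=\big\{\min\{1,(F-c)_+/s\}:\ F\in{\cal F}(S),\ c\in\{0,\dots,q\}\big\}.
$$
Our list consists of these schemes for all $(s,\pi_1,\dots,\pi_{q-1})$.

We have ${\rm fat}_{2/q}({\cal F}(S)/q)\le\sum_iD(\pi_i)$. Indeed, group the points in the definition according to $i=\lfloor qy\rfloor\in[2,q-2]$, where $y$ is the height. Within group $i$, every choice among $F>i$ and $F<i$ is realized, so the group has fewer than $D(\pi_i)$ points. Now (F2) covers ${\cal F}(S)/q$ at radius $C/q$ in any empirical $L^2$ norm, by a number of balls that depends only on $s$ and the codes. For each $c$, the map from $F/q$ to $\min\{1,(F-c)_+/s\}$ is $s$-Lipschitz. Thus ${\cal H}(S)$ is covered at radius $C/s$ by some number $\Gamma$ of balls, again depending only on $s$ and the codes. The maximal inequality for finitely many sub-Gaussian variables gives the complexity $(\min\{1,C/s\},\,2\log(2\Gamma))$.

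{\em Step 2: A nearly optimal predictor.} Fix a law in the domain of attraction, an intermediate sequence, and $s$. There are a $\theta$ and functions $f_n=f_{\theta,t_n}$ with
\begin{equation}\label{e:doa}
\E|\eta_{p_n}(X)-f_n(X)|\le u_n/s,\qquad\mbox{and hence}\qquad\E f_n(X)\le2u_n,
\end{equation}
for large $n$. Put $F_n:=\lfloor qf_n\rfloor$ and $\psi_c:=\min\{1,(F_n-c)_+/s\}$. Let $c\ge0$ be the least integer with $\E\psi_c(X)\le u_n$; it exists since $\psi_q=0$.

Let $\phi$ be any predictor with $\E\phi(X)\le u_n$. We have $\psi_c=0$ where $f_n<c/q$, and $\psi_c=1$ where $f_n\ge c/q+1/s$. Therefore $(f_n-c/q)(\phi-\psi_c)\le\phi/s$ everywhere. If $c\ge1$, then $\E\psi_{c-1}(X)>u_n$, and Markov's inequality gives
$$
\frac cq\,\E[\phi-\psi_c]\le\frac cq\,\E[\psi_{c-1}-\psi_c]\le\frac{c}{qs}\,\P[f_n(X)\ge c/q]\le\frac{2u_n}s .
$$
If $c=0$, the left side vanishes. Adding the two bounds, we get $\E[f_n(\phi-\psi_c)]\le3u_n/s$. By \eqref{e:doa},
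$$
r_{p_n}(\psi_c)\ge\lopt_{p_n}-4/s .
$$

{\em Step 3: Conclusion.} Let $J$ be the index of the first scheme with this $s$ whose codes are all valid for $\theta$ and $Q$. By Lemma \ref{l:game}(ii), $J$ is almost surely finite. Let $\Omega_n$ be the event that each code of this scheme satisfies $N\le m$ and $\max_{i\le N}f_n(z_i)\le1/D$. Since $\E f_n(X)\to0$, we have $\P(\Omega_n)\to1$.

Note that $F_n>i$ implies $f_n\ge(i+1)/q$, and $F_n<i$ implies $f_n\le i/q$. Hence, on $\Omega_n$, validity gives $F_n|_S\in{\cal F}(S)$ and $\psi_c|_S\in{\cal H}_J(S)$ for almost every fresh sample $S$. By Proposition \ref{p:oracle}, on $\Omega_n$,
$$
\E\big[L_{p_n}(\wh\phi_n,\lopt_{p_n})\,\big|\,z\big]\le\frac{4+2C}s+\frac{2c_J+20}{\sqrt{mu_n}} .
$$
The left side is always at most $1+2/\sqrt{mu_n}$. Fatou's lemma therefore bounds the upper limit of the expected loss by $(4+2C)/s$. The rule does not depend on $s$, which was arbitrary.
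\end{proof}

\subsection{On the rate and the range of levels}

Two scores suffice to show that the rate in Theorem \ref{thm:class}(i) cannot be improved, and that the condition $nu_n\to\infty$ cannot be dropped.

\begin{proposition}\label{p:rate}
Let ${\cal G}$ consist of the two coordinate functions on $\R^2$. For every rule and every $p_n\to1$, there are a law and a $g\in{\cal G}$ such that
$$
\limsup_{n\to\infty}\P\Big[L_{p_n}(\wh\phi_n,\lambda_{p_n}(g))\ge\tfrac1{10}\min\{1,(nu_n)^{-1/2}\}\Big]\ge\tfrac14 .
$$
\end{proposition}

\begin{proof}
Take $n_\ell$ and $v_\ell$ as in \eqref{e:sparse} with $\beta=1$. Put $\delta_\ell:=\frac14\min\{1,(n_\ell v_\ell)^{-1/2}\}$, and note that $\epsilon_\ell:=v_{\ell+1}/v_\ell=o(\delta_\ell)$. For $\ell\ge2$, give mass $v_\ell-v_{\ell+1}$ to each of $(\ell,0)$ and $(0,\ell)$, and give the remaining mass to the origin. Let $V$ be independent and uniform on $(0,1)$, and fix signs $\sigma_\ell$. At the two points let $Y=\ell+V$ with probabilities $(1+\sigma_\ell\delta_\ell)/2$ and $(1-\sigma_\ell\delta_\ell)/2$, respectively. In all other cases let $Y=V$.

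Then $\P[Y>\ell]=v_\ell$. At this level, the coordinate favoured by $\sigma_\ell$ has precision at least $(1+\delta_\ell)/2-\epsilon_\ell$. Say that $\phi$ errs if it is not larger at the favoured point than at the other one. In this case $r(\phi)\le a(\phi)/2+\epsilon_\ell$, so its loss is at least $\delta_\ell/2-2\epsilon_\ell$.

Changing $\sigma_\ell$ changes the law of $n_\ell$ observations by at most $6n_\ell v_\ell\delta_\ell^2\le3/8$ in Kullback--Leibler divergence, and so by less than $1/2$ in total variation. Thus, with independent uniform signs, $\wh\phi_{n_\ell}$ errs with probability at least $1/4$. By Fatou's lemma, for some fixed sequence of signs the upper limit of the error probabilities is at least $1/4$. Finally, pass to a subsequence on which the favoured coordinate is constant.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{BS}, the limit $p\uparrow1$ is taken before $n\to\infty$. With this order there is no distribution-free result even for two scores. Take $\delta_\ell=1/4$ above, so that $\max_g\limsup_{p\uparrow1}\lambda_p(g)\ge5/8$. Given a finite sample, all but finitely many signs remain independent and uniform. Hence, for almost every sequence of signs and every $n$, a calibrated rule almost surely errs at infinitely many levels, where its precision is at most $1/2+o(1)$.
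\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Structural equations]\label{ex:structural}
Call a function {\em elementary} if it is first-order definable, with real constants, in $(\R,+,\cdot,<,\exp)$. This covers finite compositions of arithmetic operations, powers, exponentials, logarithms, maxima and case distinctions. In particular, it covers polynomials, forests and ReLU networks of every size. Each elementary function on $\R^d$ equals $G(\cdot,w)$ for some $w\in\R^k$, where $G$ ranges over a countable set of Borel functions. For each $G$, the sets $\{G(\cdot,w)>t\}$ form a VC class \cite{Wilkie,Laskowski}. By Proposition \ref{p:criteria}(i) and Theorem \ref{thm:class}, one rule matches every elementary score under every law, at the rate $(nu_n)^{-1/2}$.

Now consider the model
$$
Y=G(X,\varepsilon),
$$
where $G$ is an unknown elementary function, and $\varepsilon$ is independent of $X$ with an arbitrary unknown law $\nu$ on some $\R^k$. For fixed $G$, the functions $f_{\nu,t}(x)=\nu\{w:G(x,w)>t\}$ are mixtures of indicators from a class of VC dimension less than some $D$. If they display all patterns on $M$ points, then by (F1),
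$$
M(\beta-\alpha)/2\le\E\sup_{\nu,t}\sum_{i\le M}\sigma_if_{\nu,t}(x_i)\le C\sqrt{DM} .
$$
So $M$ is bounded, and there is no tail tree. One rule thus attains the optimal precision for all $G$, all noise laws and all covariate laws.

Taking for $G$ a conditional quantile function, we cover every law with an elementary conditional distribution function, such as the logistic max-stable laws. We also cover the example of \cite[Section C.3]{BS}, where $Y=-\log(X_1-X_2)/X_2$ and continuous homogeneous predictors can have arbitrarily small precision.
\end{example}

\begin{example}[Homogeneous models]\label{ex:homogeneous}
Let $\X=\R^d\setminus\{0\}$ and
$$
f_{H,t}(x)=H(x/\|x\|,\ t/\|x\|),
$$
where $H$ is any continuous function on $\mathbb S^{d-1}\times[-\infty,\infty]$ that is nonincreasing from $1$ to $0$ in its second argument. This includes $Y=g(X)\varepsilon$ with $g$ positive, continuous and homogeneous, and $\varepsilon$ without atoms.

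Cover the parameter set by countably many uniform balls of radius less than $(\beta-\alpha)/2$, with centres in the set. If the ball around $H$ displayed both $(1,0)$ and $(0,1)$ on $(x_1,x_2)$, we would have $f_{H,t}(x_1)>f_{H,t'}(x_1)$ and $f_{H,t}(x_2)<f_{H,t'}(x_2)$ for some $t,t'$. This contradicts monotonicity in $t$. Hence there is no tail tree.

The domain of attraction links this model to regular variation. Suppose that $\P[(Y,X)/t\in\cdot\,]/\P[Y>t]$ converges in total variation, on sets bounded away from the origin, to a homogeneous measure $\mu$ with $\mu\{x=0\}=0$. By homogeneity, $\mu(y>1\,|\,x)=f_{H_0,1}(x)$ for a measurable family $H_0$ of survival functions. Let $H$ be a parameter that vanishes when its second argument is large. Then
$$
\frac{\E\big|\P[Y>t|X]-f_{H,t}(X)\big|}{\P[Y>t]}
=\sup_{|h|\le1}\frac{\E\big[h(X/t)\{1_{\{Y>t\}}-f_{H,1}(X/t)\}\big]}{\P[Y>t]}
$$
converges to $\int|f_{H_0,1}-f_{H,1}|\,d\mu$. Truncating and smoothing $H_0$ makes this arbitrarily small. So all such laws are in the domain of attraction.
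\end{example}

\begin{example}[Smooth norms with additive noise]\label{ex:norms}
On $\R^2$, with polar angle $\varphi$, let ${\cal G}$ consist of the functions $g(x)=\|x\|_2(1+\rho(\varphi))$, where $\rho$ is $C^\infty$ and $\pi$-periodic with $\|\rho\|_{C^2}\le1/4$. These are norms, since $1+\rho+\rho''>0$. Consider the model $Y=g(X)+\varepsilon$, where the independent noise has any fixed law.

Choose $A>0$ with $\P[|\varepsilon|\ge A]\le1/3$. For $i\le j$, take smooth $\pi$-periodic functions $\chi_{j,i}$ with disjoint supports, and angles $\varphi_{j,i}$ with $\chi_{j,i}(\varphi_{j,i})=1$. Let $R_j$ increase so fast that
$$
A\sum_{i\le j}\|\chi_{j,i}\|_{C^{j+1}}\le2^{-j-2}R_j\quad\mbox{and}\quad\P[\varepsilon>R_j-R_{j-1}-A]\le1/j .
$$
Let $x^j_i$ have radius $R_j$ and angle $\varphi_{j,i}$. For a given branch, take
$$
\rho=\sum_{j,i}(2e^j_i-1)A\chi_{j,i}/R_j\qquad\mbox{and}\qquad t_j=R_j .
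$$
Then $g\in{\cal G}$ and $g(x^j_i)=R_j+(2e^j_i-1)A$. This is a $(1/3,2/3)$-tail tree, so the model admits no consistent rank-based rule. With $\varepsilon=0$, we see that no rule at all can compete with the smooth homogeneous scores under all laws. Some assumption on the law, such as the regular variation used in \cite{BS}, is therefore needed to learn them.
\end{example}

\section{Discussion and future work}

For a fixed event, consistency is available for every law, and the size of a model affects only the rate. For extreme events, the size of the model decides whether consistency is possible at all. Theorems \ref{thm:model} and \ref{thm:class} locate the boundary exactly, and show that it is the same for all intermediate sequences.

Our predictors are randomized, and we make no claim of computational efficiency. When a class is given as a countable union of VC classes, as in the first part of Example \ref{ex:structural}, the game is not needed and Proposition \ref{p:oracle} applies directly. Efficient versions for forests or networks would be useful. The necessity proofs use the freedom to choose the law of the covariates. It remains to find the corresponding characterizations when this law is restricted, and when the observations are dependent.

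\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{l:branch}}\label{sec:proof-branch}

Put $j_1:=1$. For $\ell\ge2$, choose a multiple $j_\ell>\max\{j_{\ell-1},2\ell/v_\ell\}$ of $b_\ell$ so large that
\begin{equation}\label{e:count}
2\{j_\ell^2(n_\ell+1)\}^{n_\ell}\exp\{-2j_\ell/(b_\ell\ell^2)\}\le1/\ell .
\end{equation}
We build a branch by induction. The patterns at depths other than $j_2,j_3,\dots$ are arbitrary. Let $S_\ell$ be the set of entries of $\x^{j_\ell}$, which is determined before $e^{j_\ell}$ is chosen. These entries are distinct, since every pattern can be displayed on them. They differ from all earlier entries, by (T1) and (T2) for the pattern of ones, since $1/j_\ell<\beta$.

To choose $e^{j_\ell}$, split $S_\ell$ into groups of size $b_\ell$. Let $S_\ell^+$ contain one point from each group, chosen uniformly and independently. For a fixed $\phi$, Hoeffding's inequality shows that \eqref{e:blind} fails with probability at most $2\exp\{-2j_\ell/(b_\ell\ell^2)\}$.

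There are at most $\{j_\ell^2(n_\ell+1)\}^{n_\ell}$ labelled samples of size $n_\ell$ with covariates in $S_1\cup\dots\cup S_\ell$. By \eqref{e:count} and Fubini's theorem, there is a choice of $S_\ell^+$ such that, with probability at least $1-1/\ell$ over the randomization of the rule, \eqref{e:blind} holds for all these samples at once. Let $e^{j_\ell}$ be the indicator of this set.

Take $\theta$ from the completed branch and put $s_\ell:=t_{j_\ell}$. Then (i) and (ii) follow from (T1) and (T2). By \eqref{e:sparse}, a sample of size $n_\ell$ meets $\bigcup_{i>\ell}S_i$ with probability at most $1/\ell$. This gives (iii). \qed

\subsection{Proof of Lemma \ref{l:game}}\label{sec:proof-game}

We use the following measurable version of the Gale--Stewart theorem \cite[Theorem B.1]{BHMHY}. Players I and II move alternately, I in Polish spaces and II in countable sets. Suppose that the set of plays won by II is coanalytic, and that every such play has a finite initial segment all of whose continuations are won by II. Then either I has a winning strategy, or II has a universally measurable winning strategy.

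Every nonempty standard Borel space is a Borel image of ${\cal N}:=\N^\N$, so we may take $\Theta={\cal N}$. The set of $(\theta,\x^1,\dots,\x^j,e^j)$ for which (T1) and (T2) hold for some $t_j$ is analytic. It is therefore the projection of a {\em closed} set $C_j$ of tuples $(w,\theta,\x^1,\dots,\x^j,e^j)$ with $w\in{\cal N}$ \cite[Section 14.A]{Kechris}.

In round $j$ of our game, player I plays a tuple $\x^j\in\X^j$ and a $j\times j$ array of integers. Player II answers with $e^j\in\{0,1\}^j$. The position after round $j$ is {\em alive} if there are $\theta,w_1,\dots,w_j\in{\cal N}$ such that, for every $i\le j$,
\begin{itemize}
\item the $i$th array lists the first $i$ terms of each of $\theta,w_1,\dots,w_{i-1}$, and
\item $(w_i,\theta,\x^1,\dots,\x^i,e^i)\in C_i$.
\end{itemize}
Player II wins if some position is not alive. The alive positions of each length form an analytic set, so the theorem applies.

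Suppose that I has a winning strategy. It defines tuples $\x^j(e^1,\dots,e^{j-1})$. Against any branch, all positions are alive. The arrays are then consistent and determine $\theta,w_1,w_2,\ldots\in{\cal N}$. For fixed $i$, the elements that witness that position $j$ is alive converge to $\theta$ and $w_i$ as $j\to\infty$. Since $C_i$ is closed, it contains $(w_i,\theta,\x^1,\dots,\x^i,e^i)$. Thus this single $\theta$ satisfies (T1) and (T2) at all depths, and we have a tail tree. As this is excluded, II has a universally measurable winning strategy.

A code consists of an integer $D$, of $D$ arrays, and of tuples of indices of lengths $1,\dots,D-1$. Let $N$ be the largest index, or $N=1$ if $D=1$. Given $z$, replace each index $i$ by $z_i$. The code then specifies the moves of I in the first $D-1$ rounds, and the array of round $D$. Let $\tau_\pi(z_1,\dots,z_N;\x)$ be the answer of II's strategy in round $D$ when $\x^D=\x$.

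{\em Part (i):} Suppose that, for some $\theta$ and $z$, every $Z_\pi$ contains a tuple of terms of $z$. We construct a play that defeats II's strategy. Assume that $j-1$ rounds have been played with tuples of terms of $z$, and that $\theta,w_1,\dots,w_{j-1}$ witness that the position is alive. Let the next array list the first $j$ terms of these sequences. This specifies a code $\pi$ with $D=j$. Let $\x^j\in Z_\pi$ be a tuple of terms of $z$. By the definition of $Z_\pi$, conditions (T1) and (T2) hold for $\theta$ and II's answer $e^j$. So we can choose $w_j$ with $(w_j,\theta,\x^1,\dots,\x^j,e^j)\in C_j$, and the position stays alive. Continuing forever gives a contradiction.

{\em Part (ii):} The set $Z_\pi$ is universally measurable and depends on $z$ only through $z_1,\dots,z_N$. Given these terms, disjoint blocks of $D$ later terms are independent with law $Q^{\otimes D}$. Hence, almost surely, each of the countably many sets $Z_\pi$ either is null or contains such a block. The code from (i) must be of the first kind. \qed

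\subsection{Proof of Proposition \ref{p:oracle}}\label{sec:proof-oracle}

Put $B_i:=1_{\{Y_i>y_p\}}$ and $B_i':=1_{\{Y_i'>y_p\}}$. At step $\ell$, let $T_\ell:=\sum_{i\le\ell}\wt h(X_i')B_i'$.

{\em Step 1: Two martingales.} Let $\zeta_\ell:=\phi_\ell(X_\ell')B_\ell'$. Let ${\cal F}_\ell$ be generated by the first sample and by $(Y_i',X_i')$, $i\le\ell$. Let ${\cal E}_\ell$ be generated by the first sample, the empirical measure of $(Y_i',X_i')$, $i\le\ell$, and the pairs $(Y_i',X_i')$, $i>\ell$. We complete these $\sigma$-fields. The ${\cal F}_\ell$ increase, the ${\cal E}_\ell$ decrease, and $\zeta_\ell$ is measurable for both ${\cal F}_\ell$ and ${\cal E}_{\ell-1}$. By independence and by symmetry,
$$
\E[\zeta_\ell|{\cal F}_{\ell-1}]=u\,r_p(\phi_\ell)\qquad\mbox{and}\qquad\E[\zeta_\ell|{\cal E}_\ell]=T_\ell/\ell .
$$
If the factor $B_\ell'$ is omitted, these conditional means become $u\,a_p(\phi_\ell)$ and $u$. In both cases, therefore, $\E\zeta_\ell^2\le u$.

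The variables $\zeta_\ell-\E[\zeta_\ell|{\cal F}_{\ell-1}]$ are mutually orthogonal, and so are the variables $\zeta_\ell-\E[\zeta_\ell|{\cal E}_\ell]$. Each of the two sums over $m<\ell\le2m$ thus has $L^2$ norm at most $\sqrt{mu}$. Subtracting them and dividing by $mu$, we get
\begin{equation}\label{e:martingale}
\E|a_p(\wh\phi)-1|\le\frac2{\sqrt{mu}},\qquad
\E\Big|r_p(\wh\phi)-\frac1m\sum_{\ell=m+1}^{2m}\frac{T_\ell}{\ell u}\Big|\le\frac2{\sqrt{mu}} .
\end{equation}
The first bound already implies \eqref{e:oracle} if $mu<1$ or $c_j>\sqrt{mu}$. From now on, assume that $mu\ge\max\{1,c_j^2\}$.

{\em Step 2: Symmetrization.} Fix $\ell$, recall that $k=\ell u$, and put
$$
\Xi:=\max_{\iota:\,c_\iota\le\sqrt k}\Big(\max_{h\in{\cal H}_\iota(S)}\Big|\sum_{i\le\ell}\{h(X_i)B_i-h(X_i')B_i'\}\Big|-\pen(\iota)\Big)_+ .
$$
Exchanging $(Y_i,X_i)$ and $(Y_i',X_i')$ changes neither $S$ nor the joint law. So we may insert independent signs $\sigma_i$ in the sum without changing the law of $\Xi$. The inner maximum is then at most $R_\iota+R_\iota'$, where
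$$
R_\iota:=\max_{h\in{\cal H}_\iota(S)}\Big|\sum_{i\le\ell}\sigma_ih(X_i)B_i\Big|
$$
and $R_\iota'$ is defined from the second sample in the same way.

Only $M:=\sum_{i\le\ell}B_i$ signs enter $R_\iota$. Given the data, \eqref{e:complexity} and the bounded differences inequality yield, for $w\ge0$,
$$
\P\big[R_\iota>\kappa_\iota M+\sqrt M(c_\iota+w)\big]\le\iota^{-2}e^{-w^2/2} .
$$
Summing over $\iota$, we obtain $R_\iota\le\kappa_\iota M+\sqrt M(c_\iota+W)$ for all $\iota$, where $W\ge0$ has conditional mean at most $3$. If $c_\iota\le\sqrt k$, then $c_\iota\sqrt M\le c_\iota\sqrt k+|M-k|$. Since also $\kappa_\iota\le1$,
$$
R_\iota\le\pen(\iota)/2+2|M-k|+W\sqrt M .
$$
The variable $M$ is binomial with mean $k$, so the last two terms have total mean at most $5\sqrt k$. The same holds for $R_\iota'$. Hence $\E\Xi\le10\sqrt k$.

{\em Step 3: Comparison with $\psi$.} The sets $\{i:\wh B_i=1\}$ and $\{i:B_i=1\}$ are nested. So $\Delta:=\sum_{i\le\ell}|\wh B_i-B_i|=|M-\lceil k\rceil|$ has mean at most $2\sqrt k$. Passing from $\wh h$ to $\wt h$ reduces the number of hits in the second sample by at most $(A-k)_+$. Consequently, $T_\ell+\Xi+\Delta$ is at least the maximum of \eqref{e:criterion}. The pair $(j,\psi|_S)$ is almost surely a candidate, and therefore
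$$
T_\ell\ge\sum_{i\le\ell}\psi(X_i)B_i-\Big(\sum_{i\le\ell}\psi(X_i')-k\Big)_+-\pen(j)-\Xi-2\Delta .
$$
The first sum has mean $k\,r_p(\psi)$, and the second has mean at most $k$. Both have variance at most $k$. It follows that
$$
\E\Big(r_p(\psi)-\frac{T_\ell}k\Big)_+\le2\kappa_j+\frac{2c_j+16}{\sqrt k} .
$$
Since $k\ge mu$, averaging over $\ell$ and adding the two bounds in \eqref{e:martingale} gives \eqref{e:oracle}. \qed

\end{document}
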